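\documentclass[12pt,leqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb,mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}{Example}[section]
\newtheorem*{examplebis}{Example 1.1 bis}
\numberwithin{equation}{section}
\newcommand{\ft}{\mathfrak t}
\newcommand{\sE}{\mathscr E}
\newcommand{\sU}{\mathscr U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathrm P}
\newcommand{\dd}{\mathrm d}
\newcommand{\del}{\partial}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\spn}[1]{\langle #1\rangle}
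\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Hydrodynamic reductions via a wedge product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of Calderbank's correspondence between the
hydrodynamic reductions of a compliant quasilinear system and the
cocharacteristic nets in its codomain. The proof rests on one use of the
Leibniz rule, followed by a wedge product. It also reveals a torsion term,
tacitly set to zero in the original argument, which is the exact obstruction to
the correspondence. The torsion vanishes for the systems that motivated the
theorem, but an example shows that the original statement needs this
qualification.
\end{abstract}
\maketitle

\section{Introduction}

E.~Ferapontov and K.~Khusnutdinova~\cite{FK1,FK2} proposed to test the
integrability of a system
\begin{equation}\label{eq:qls}
\sum_{j=1}^n A_j(\bu)\,\del_{t_j}\bu=0,\qquad n\geq 3,
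\end{equation}
by counting its \emph{hydrodynamic reductions}. These are substitutions
$\bu=U(R^1,\ldots,R^N)$ in which each $\dd R^a$ is required to be a multiple of
a covector $\kappa_a(R)$, its \emph{characteristic momentum}. Let $\ft$ be the
vector space of independent variables and $\sU$ the codomain of $\bu$, and
write~\eqref{eq:qls} as $\dd\bu\in\sE$ for a subbundle
$\sE\leq\ft^*\otimes T\sU$. The conditions on a reduction are then
\begin{gather}
\kappa_a\otimes\del_aU\in\sE\quad\text{for all }a,\label{eq:wave}\\
\del_b\kappa_a\in\spn{\kappa_a,\kappa_b}\quad\text{for all }a\neq b,
\label{eq:comp}
\end{gather}
where $U$ and $\kappa_a$ are functions of $r_1,\ldots,r_N$,
$\del_a=\del/\del r_a$, and angle brackets denote the span. The first condition
makes $\bu$ a solution, by the chain rule. The second is the compatibility
condition for the equations on the $R^a$, as in Tsarev~\cite{Tsarev}; for the
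older theory of multiple Riemann waves, see~\cite{GL}.

For three classes of equations, reductions are known to be determined by the
coordinate net that $U$ traces in $\sU$. These are the grassmannian
systems~\cite{DFKN}, the Hirota type equations~\cite{FHK} and the translation
invariant wave equations~\cite{BFT}, called types G, H and I.
D.~Calderbank~\cite{Cal}, drawing on A.~Smith's work on rank one
varieties~\cite{Smith,Smith2}, introduced \emph{compliant} systems and
\emph{cocharacteristic nets} to treat them together. His main
result~\cite[Theorem~1.1]{Cal} asserts, for compliant $\sE$ and
$N\leq\dim\sU$, that
\begin{itemize}
\item[$(*)$] \emph{generic $N$-component hydrodynamic reductions of $\sE$
correspond bijectively, modulo natural equivalences, to generic $N$-dimensional
cocharacteristic nets in $\sU$.}
\end{itemize}

My aim is to simplify the proof, but the statement first needs a correction. A
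compliant system determines a vector bundle $\cV\to\sU$ and an injection
$\Phi\colon T\sU\to\ft^*\otimes\cV$. The argument in~\cite[\S5.2]{Cal}
identifies $\del_aU$ with $\Phi(\del_aU)$ and then commutes partial
derivatives. This assumes that the $1$-form $\Phi$ is closed along the net,
which does not follow from compliancy. With no such assumption, $(*)$ is false.

\begin{example}\label{ex:main}
Let $\bu=(u_0,u_1,u_2,u_3)$ depend on $(t,x,y)$. Given a function $f(\bu)$, put
\[
D_0=\del_t,\qquad D_1=\del_x-f\,\del_t,\qquad
D_2=\del_y-2f\,\del_x+f^2\,\del_t,
\]
and let $\sE^f$ be the system
\begin{equation}\label{eq:ex}
D_{i+1}u_j=D_iu_{j+1},\qquad i\in\{0,1\},\quad j\in\{0,1,2\}.
\end{equation}
These systems are all compliant, and all have the same cocharacteristic nets.
For $f=0$ every net comes from a reduction, whereas for $f=u_3$ no net of
dimension at least two does (Proposition~\ref{p:counter}).
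\end{example}

Only a small part of $\dd\Phi$ matters. Call a net \emph{torsion-free} if
$\kappa_a\wedge\kappa_b\wedge\dd\Phi(\del_aU,\del_bU)=0$ for all $a\neq b$,
where the $\kappa_a$ are determined up to scale by~\eqref{eq:wave}.

\begin{thm}\label{t:main}
Let $\sE$ be a compliant quasilinear system and $N\leq\dim\sU$. Then forgetting
the momenta is a bijection, respecting the natural equivalences, from the
generic $N$-component hydrodynamic reductions of $\sE$ onto
\begin{enumerate}
\item all $N$-dimensional cocharacteristic nets in $\sU$, if $\rank\cV=1$;
\item the torsion-free ones, if $\rank\cV\geq2$.
\end{enumerate}
In particular, $(*)$ holds whenever $\rank\cV=1$ or $\Phi$ is closed.
\end{thm}

Here ``generic'' means only that $U$ is an immersion. The theorem covers every
case to which the argument of~\cite{Cal} applies, and gives the exact answer
for all other compliant systems. Corollary~\ref{c:main} shows that $(*)$ holds
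unchanged for compliant systems of types G, H and I, and also under an
intrinsic solvability hypothesis.

The proof in~\cite{Cal}, which is the only one I know of, first factorizes
$\Phi(\del_aU)$ using an adapted basis of sections. It then normalizes the
momenta, cross-differentiates in components, divides by differences of
components and eliminates second derivatives. Two further calculations handle
$\rank\cV=1$. Below, the factorization is evaluation at a point, the case
$\rank\cV=1$ needs no calculation, and both implications for $\rank\cV\geq2$
are read off from the single identity~\eqref{eq:key}.

Two ideas are retained from earlier work. One is to obtain~\eqref{eq:comp} by
cross-differentiation, which \cite{Cal} takes from~\cite{DFKN} (see
also~\cite{BFT,FHK}); the same mechanism underlies the classical theory of
parallel nets~\cite{Eis}. The other is the density argument ending the proof,
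which is that of~\cite{Cal}.

Section~\ref{s:alg} recalls compliancy and proves the factorization.
Section~\ref{s:nets} defines nets and their torsion. Theorem~\ref{t:main} is
proved in Section~\ref{s:red}, which ends with the corollary and the
counterexample; the proof uses neither of these.

The base field $\F$ is $\mathbb R$ or $\mathbb C$, and maps are smooth or
holomorphic accordingly. Over $\mathbb R$, regular sections on a projective
variety are the real sections on its complexification.

\section{Algebraic geometry: factorizing cocharacteristic vectors}\label{s:alg}

The definitions in this section are from~\cite{Cal}. A \emph{quasilinear
system} is a vector subbundle $\sE\leq\ft^*\otimes T\sU$. Its \emph{rank one
variety} $\cR$ consists of the points $[\kappa\otimes X]$ of $\PP(\sE)$. The
corresponding points $[\kappa]$ form the \emph{characteristic variety}
$\cX\subseteq\sU\times\PP(\ft^*)$, and the points $[X]$ form the
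\emph{cocharacteristic variety} $\cC\subseteq\PP(T\sU)$. All three are taken to
be bundles of projective varieties over $\sU$. Write $\cL_\cX$ and $\cL_\cC$
for the dual tautological line bundles, with fibres $\spn{\kappa}^*$ and
$\spn{X}^*$, and $H^0$ for fibrewise regular sections.

\begin{defn}
The system $\sE$ is \emph{compliant} if:
\begin{enumerate}
\item[(C1)] $\cR$ projects isomorphically onto $\cC$ and onto $\cX$, giving an
isomorphism $\zeta\colon\cC\to\cX$;
\item[(C2)] restriction of linear forms gives $\sU\times\ft\cong H^0(\cL_\cX)$
and $T^*\sU\cong H^0(\cL_\cC)$;
\item[(C3)] $\cV=H^0(\cL_\cC\otimes\zeta^*\cL_\cX^*)^*$ is a vector bundle on
$\sU$, and the multiplication of sections $\ft\otimes\cV^*\to T^*\sU$ has
injective transpose $\Phi\colon T\sU\to\ft^*\otimes\cV$;
\item[(C4)] when $\rank\cV\geq2$, there is no surface in $\sU$ all of whose
tangent vectors have decomposable image under $\Phi$.
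\end{enumerate}
\end{defn}

The next statement is \cite[Proposition~3.6]{Cal}, with a direct proof.

\begin{lemma}\label{l:factor}
If $\sE$ is compliant and $0\neq\kappa\otimes X\in\sE_p$, then
$\Phi(X)=\kappa\otimes v$ with $0\neq v\in\cV_p$.
\end{lemma}
\begin{proof}
The value at $[X]$ of a section $s\in\cV_p^*$ is a linear map
$\spn X\to\spn\kappa$, so $s(X)=v(s)\kappa$ defines $v\in\cV_p$. For $z\in\ft$,
$\Phi(X)(z\otimes s)=(zs)(X)=\kappa(z)v(s)$. Finally $v\neq0$, since $\Phi$ is
injective.
\end{proof}

\begin{examplebis}
Put $\nu_d(\lambda)=(1,\lambda,\ldots,\lambda^d)$ and
$\nu_d(\infty)=(0,\ldots,0,1)$. A Hankel matrix $(h_{i+j})$ with at least two
rows and two columns has rank one exactly when $(h_0,\ldots,h_d)$ is a nonzero
multiple of some $\nu_d(\lambda)$~\cite[Lecture~1]{Har}.
Equations~\eqref{eq:ex} say that $(D_iu_j)$ is a Hankel matrix. Moreover, if
$\dd\bu=\xi\otimes X$, then $D_iu_j=\eta_iX_j$, where
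\begin{equation}\label{eq:eta}
(\eta_0,\eta_1,\eta_2)=(\xi_0,\ \xi_1-f\xi_0,\ \xi_2-2f\xi_1+f^2\xi_0).
\end{equation}
This substitution sends $\nu_2(\lambda+f)$ to $\nu_2(\lambda)$, so the rank one
elements of $\sE^f$ are the nonzero multiples of
\begin{equation}\label{eq:rankone}
\nu_2(\lambda+f)\otimes\nu_3(\lambda),\qquad\lambda\in\PP^1.
\end{equation}
Thus $\cX_p$ is a conic and $\cC_p$ is a twisted cubic, embedded by the
complete linear systems of $\mathcal O(2)$ and $\mathcal O(3)$ on $\PP^1$. This
gives (C1) and (C2), and $\cV_p=H^0(\mathcal O(1))^*$ has dimension two. In the
coordinates $\eta$ on $\ft^*$, $\Phi(X)$ is the $3\times2$ Hankel matrix
$(X_{i+k})$, which gives (C3). This matrix has rank one only for $[X]\in\cC$,
and a twisted cubic contains no line, so (C4) holds. Hence $\sE^f$ is compliant
for every $f$.
\end{examplebis}

\section{Differential geometry: nets and their torsion}\label{s:nets}

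Let $\sE$ be compliant, and let $U$ be an immersion of an open subset of $\F^N$
into $\sU$. If $\cV$ is a line bundle, then
$\Phi\spn{\del_aU}=M_a\otimes\cV$ for a field of lines $M_a\leq\ft^*$. In this
case $U$ is called \emph{conjugate} if $\del_b\sigma\in M_a\oplus M_b$ whenever
$\sigma$ is a section of $M_a$ and $b\neq a$. (When $\sU$ is open in $\ft^*$
and $\Phi$ is the identity, taking $\sigma=\del_aU$ gives the classical
condition $\del_a\del_bU\in\spn{\del_aU,\del_bU}$.)

\begin{defn}[{\cite[\S4.2]{Cal}}]
The immersion $U$ is a \emph{cocharacteristic net} if $[\del_aU]\in\cC$ for all
$a$ and, in the case $\rank\cV=1$, it is also conjugate.
\end{defn}

To differentiate sections of $\cV$, choose locally any connection, for instance
the one defined by a frame, and keep the notation $\dd$ and $\del_a$. Viewing
$\Phi$ as a $1$-form with values in $\ft^*\otimes\cV$, call it \emph{closed} if
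$\dd\Phi=0$ locally for some such choice.

\begin{defn}
The \emph{torsion} of a cocharacteristic net $U$ is the collection
\[
\tau_{ab}=\kappa_a\wedge\kappa_b\wedge\dd\Phi(\del_aU,\del_bU)
\in\Lambda^3\ft^*\otimes\cV,\qquad a\neq b,
\]
where $[\kappa_a]=\zeta[\del_aU]$ and the wedge products are taken in $\ft^*$.
\end{defn}

Since $\dd\Phi$ is a tensor, the vanishing of $\tau_{ab}$ is a pointwise
condition on the two tangent lines $[\del_aU]$ and $[\del_bU]$.
Identity~\eqref{eq:key} will show that the choice of connection is immaterial.

\section{Hydrodynamic reductions}\label{s:red}

\subsection{The correspondence}

\begin{defn}[{\cite[\S5.2]{Cal}}]
An \emph{$N$-component hydrodynamic reduction} of $\sE$ consists of maps $U$
and $[\kappa_1],\ldots,[\kappa_N]$, from an open subset of $\F^N$ to $\sU$ and
$\PP(\ft^*)$ respectively, which satisfy~\eqref{eq:wave} and~\eqref{eq:comp}.
\end{defn}

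The \emph{natural equivalences} are rescalings of the local representatives
$\kappa_a$ and reparametrizations $r_a\mapsto\rho_a(r_a)$; forgetting the
momenta respects both. Call a reduction \emph{generic} if $U$ is an immersion.
Any stronger notion of genericity is accommodated by restricting the bijection.

\begin{proof}[Proof of Theorem~\textup{\ref{t:main}}]
Both a generic reduction and a net provide an immersion $U$ with
$[\del_aU]\in\cC$ for all $a$, so fix such a $U$. By (C1),
condition~\eqref{eq:wave} has the unique solution $[\kappa_a]=\zeta[\del_aU]$,
and these points are pairwise distinct. Thus $U$ comes from at most one
reduction, and it comes from one exactly when
\[
c_{ab}:=\kappa_a\wedge\kappa_b\wedge\del_b\kappa_a=0
\qquad\text{for all }a\neq b.
\]
By Lemma~\ref{l:factor}, $\Phi(\del_aU)=\kappa_a\otimes v_a$ with $v_a\neq0$.

If $\rank\cV=1$, then $M_a=\spn{\kappa_a}$, so the vanishing of the $c_{ab}$ is
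the definition of conjugacy.

If $\rank\cV\geq2$, wedge $\kappa_a\wedge\kappa_b$ with
\[
\dd\Phi(\del_aU,\del_bU)
=\del_a(\kappa_b\otimes v_b)-\del_b(\kappa_a\otimes v_a).
\]
The terms in which $v_a$ or $v_b$ is differentiated drop out, leaving
\begin{equation}\label{eq:key}
-\tau_{ab}=c_{ab}\otimes v_a+c_{ba}\otimes v_b.
\end{equation}
Now $v_a$ and $v_b$ are independent on a dense set. Otherwise they would be
proportional on an open set, and $\Phi$ would map the tangent planes of an
$(r_a,r_b)$ coordinate surface there to $\spn{\kappa_a,\kappa_b}\otimes v_a$,
contrary to (C4). Hence, by continuity, $\tau_{ab}$ vanishes identically if and
only if $c_{ab}$ and $c_{ba}$ do.
\end{proof}

\subsection{Systems without torsion}

A system has \emph{type G} if $\sU$ is a submanifold of $\ft^*\otimes W$, for a
vector space $W$, and $\sE=(\ft^*\otimes T\sU)\cap(S^2\ft^*\otimes W)$.
\emph{Type H} is the case where $W=\ft^*$ and $\sU$ is a hypersurface in
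$S^2\ft^*$. A system has \emph{type I} if $\sU$ is open in $\ft^*$ and each
$\sE_p$ is a hyperplane in $S^2\ft^*$. Finally, call $\sE$ \emph{locally
solvable} if each of its elements is the derivative, at some point, of a local
solution.

\begin{cor}\label{c:main}
For a compliant system $\sE$, every cocharacteristic net comes from a unique
hydrodynamic reduction, so that $(*)$ holds, in each of the following cases:
\begin{enumerate}
\item $\sE$ has type G, H or I;
\item $\sE$ is locally solvable and is spanned by its rank one elements.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem~\ref{t:main}, only $\rank\cV\geq2$ needs attention.

(1) In type I, $\zeta$ is the identity map of a connected quadric, so
$\rank\cV=1$. In types G and H, the rank one elements of $\sE$ are the tensors
$\kappa\otimes\kappa\otimes w$ with $0\neq\kappa\otimes w\in T\sU$. Thus
$\del_aU=\kappa_a\otimes w_a$, and wedging $\kappa_a\wedge\kappa_b$ with
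$\del_a\del_bU=\del_b\del_aU$ gives $c_{ab}\otimes w_a+c_{ba}\otimes w_b=0$, as
in~\eqref{eq:key}. Where $w_a$ and $w_b$ are proportional, every direction in
$\spn{\del_aU,\del_bU}$ is cocharacteristic. By Lemma~\ref{l:factor} and (C4),
this cannot happen on an open set, so $c_{ab}=0$.

(2) Work in a local frame of $\cV$ and write $\Phi=\sum_j\dd t_j\otimes\Phi_j$.
By Lemma~\ref{l:factor}, the linear map $\xi\otimes X\mapsto\xi\wedge\Phi(X)$
kills the rank one elements of $\sE$, hence all of $\sE$. Every solution
therefore satisfies $\sum_j\bu^*\Phi_j\wedge\dd t_j=0$, and so also
$\sum_j\bu^*\dd\Phi_j\wedge\dd t_j=0$. Given a point of a net, choose a
solution whose derivative somewhere equals
$\kappa_a\otimes\del_aU+\kappa_b\otimes\del_bU$. There the last equation reads
$\tau_{ab}=0$.
\end{proof}

\subsection{A system with torsion}

It remains to justify the claims made in Example~\ref{ex:main}.

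\begin{prop}\label{p:counter}
For $f=u_3$, the compliant system $\sE^f$ has $N$-dimensional cocharacteristic
nets depending on $N$ arbitrary functions of one variable, for each $N\leq4$.
However, all its hydrodynamic reductions have $\rank\dd U\leq1$. Thus $(*)$
fails for $N=2,3,4$.
\end{prop}
\begin{proof}
For every $f$, the nets are the immersions with
$[\del_aU]=[\nu_3(\lambda_a)]$ for some $\PP^1$-valued functions $\lambda_a$.
They include $U=\sum_a\int\nu_3(\lambda_a(r_a))\,\dd r_a$, for any $N\leq4$
scalar functions $\lambda_a$ with disjoint ranges. For $f=0$, $\Phi$ has
constant coefficients, so every net is a reduction of $\sE^0$ by
Theorem~\ref{t:main}.

Suppose that a reduction of $\sE^{u_3}$ has $\rank\dd U\geq2$ somewhere.
Restricting to a coordinate surface, assume that $N=2$ and $U$ is an immersion,
so that $\lambda_1\neq\lambda_2$. Let $\{a,b\}=\{1,2\}$ and work near a point
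where $\lambda_a\neq\infty$. By~\eqref{eq:rankone}, the momentum for $\sE^f$ is
$\kappa_a=\nu_2(\mu_a)$ with $\mu_a=\lambda_a+f(U)$, whence
\[
c_{ab}=(\del_b\mu_a)\;\nu_2(\mu_a)\wedge\kappa_b\wedge\nu_2'(\mu_a).
\]
A tangent to a smooth conic meets it only once, so $c_{ab}=0$ if and only if
$\del_b\mu_a=0$. Since $U$ is a reduction both for $f=0$ and for $f=u_3$, it
follows that $\del_b\lambda_a=0$ and $\del_b(\lambda_a+U_3)=0$. Hence
$\del_bU_3=0$, which means $\lambda_b=0$.

Thus $\lambda_a\neq\infty$ implies $\lambda_b=0$. At least one of
$\lambda_1,\lambda_2$ is finite, so applying this twice gives
$\lambda_1=\lambda_2=0$, a contradiction.
\end{proof}

\begin{rem}
Neither hypothesis in Corollary~\ref{c:main}(2) can be omitted. On the one
hand, $\sE^f$ is spanned by the elements~\eqref{eq:rankone}. On the other hand,
consider the following four linear combinations of~\eqref{eq:ex}:
\[
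(3-j)(D_1u_j-D_0u_{j+1})=j\,(D_1u_j-D_2u_{j-1}),\qquad j\in\{0,1,2,3\}.
\]
In the coordinates~\eqref{eq:eta}, their symbol is
\[
\begin{pmatrix}
3\eta_1&-3\eta_0&0&0\\
\eta_2&\eta_1&-2\eta_0&0\\
0&2\eta_2&-\eta_1&-\eta_0\\
0&0&3\eta_2&-3\eta_1
\end{pmatrix}.
\]
Its determinant is $9(\eta_1^2-\eta_0\eta_2)^2$, and its rank on the conic is
three, because $\eta_0$ or $\eta_2$ is nonzero there. This determined system
therefore has the same rank one elements as $\sE^f$. Hence it is compliant (the
varieties being reduced, as above), with the same nets and reductions. It can
be solved for $\del_x\bu$, so for $f=u_3$ it is locally solvable by the
Cauchy--Kovalevskaya theorem, and yet $(*)$ fails.
\end{rem}

\end{document}
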